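\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\K}{\overline{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\ac}{\overline{ac}}
\DeclareMathOperator{\rv}{rv}

\title{On the valued fields that eliminate field quantifiers}
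\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the nontrivially valued fields, of any characteristic and with any value group, that admit quantifier elimination in the main sort of a Denef-Pas style language. In residue characteristic $0$ they are the henselian fields. In residue characteristic $p$ they are the henselian defectless fields whose value group is roughly $p$-divisible and whose residue field has no finite extension of degree divisible by $p$. These conditions already follow from elimination for subsets of the line in a single model. We also obtain a converse for the Macintyre language under a condition on $n$th powers, and show that with higher leading terms quantifier elimination characterizes the henselianity of a certain coarsening only.
\end{abstract}

\maketitle

\section{Introduction}

Much of the model theory of valued fields rests on the following quantifier elimination (QE) theorem from~\cite{Pas89}.

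\begin{thm}[Pas]
A henselian valued field of residue characteristic $0$ with an angular component map admits QE in the main sort of the Denef-Pas language.
\end{thm}

Macintyre, McKenna and van den Dries~\cite{MMV} showed that the algebraic hypotheses of several classical QE theorems can be recovered from their conclusions. Cluckers~\cite[Open Problem~1 and the comments after it]{Clu} asked whether henselianity can be recovered in this way, for the Macintyre language and for Denef-Pas style languages. He also proposed the harder version in which elimination is assumed only for definable subsets of the field. For the Denef-Pas language with the Presburger language on the value group, Yin~\cite{Yin07} gave the following answer.

\begin{thm}[Yin]\label{yin}
A valued field of characteristic $(0,0)$ whose value group is a $\Z$-group and which admits QE in the main sort is henselian.
\end{thm}

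The published version~\cite{Yin09} states this for all equicharacteristic fields. The proof omits a type in order to reach a model of rank~1, and for that it needs a hypothesis on the value group.

Meanwhile Pas's Theorem has been extended to positive residue characteristic. Following~\cite{HH}, let $T_1$ be the theory of those henselian valued fields $(K,v)$ that, if the residue characteristic is $p>0$, also satisfy:
\begin{itemize}
\item[(a)] $(K,v)$ is defectless;
\item[(b)] the value group $\Gamma$ is \emph{roughly $p$-divisible}, that is, every $\gamma\in\Gamma$ with $0<\gamma\le v(p)$ lies in $p\Gamma$;
\item[(c)] the residue field has no finite extension of degree divisible by $p$.
\end{itemize}
Here $v(p)=\infty$ if $\cha K=p$, and in that case the models are the algebraically maximal Kaplansky fields. (The axioms in~\cite{HH} include perfection, which follows from the others.) Building on work of Kuhlmann, B\'elair and Johnson, Halevi and Hasson proved~\cite[Corollary~4.4]{HH}:

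\begin{thm}[Halevi, Hasson]\label{hh}
The theory $T_1$, with an angular component map, admits QE in the main sort of the Denef-Pas language.
\end{thm}

Our main result is that there are no other examples.

\begin{thm}\label{main}
Let $S=\langle K,\K,\Gamma\cup\{\infty\},v,\ac\rangle$ be a nontrivially valued field with an angular component map, regarded as a structure of any Denef-Pas style language. The following are equivalent:
\begin{enumerate}
\item $\Th(S)$ admits QE in the $K$-sort.
\item Every subset of $K$ that is definable with parameters in the valued field $(K,v)$ is defined in $S$ by a formula with parameters and without $K$-quantifiers.
\item $(K,v)$ is a model of $T_1$.
\end{enumerate}
In particular each of \textup{(1)} and \textup{(2)} implies that $v$ is henselian.
\end{thm}

The new implication is $(2)\Rightarrow(3)$. It removes from Theorem~\ref{yin} all hypotheses on the characteristic, on the value group and on the languages of the auxiliary sorts. Note also that (2) concerns one variable and one model, with no uniformity in the parameters. So both versions of Cluckers's question have a positive answer for Denef-Pas style languages.

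Henselianity is proved in Section~\ref{sec:hens} and the rest of Theorem~\ref{main} in Section~\ref{sec:dp}. In Section~\ref{sec:mac} we replace the prohenselianity and conservativity hypotheses used in~\cite{Yin07} for the Macintyre language by a condition on $n$th powers that is also necessary. In Section~\ref{sec:rv} we find the exact converse for the language of higher leading terms, where QE turns out not to imply henselianity. Section~\ref{sec:nat} interprets the results in terms of naturality and records what is left open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(K,v)$ is a nontrivially valued field of arbitrary characteristic, with valuation ring $\OO$, maximal ideal $\MM$, value group $\Gamma$ and residue field $\K$. We fix an extension of $v$ to the algebraic closure $K^a$. The word \emph{definable} always means definable with parameters in $(K,\OO)$, where $\Gamma$ is treated as an interpreted sort. We write $B_\gamma(b)=\{x\in K: v(x-b)>\gamma\}$, and a \emph{box} is a product of such balls.

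For a convex subgroup $\Delta$ of $\Gamma$ let $v_\Delta$ be the coarsening of $v$ with value group $\Gamma/\Delta$. Let $\OO_\Delta$ be its valuation ring and $K_\Delta$ its residue field. Then $v$ induces a valuation $\bar v$ on $K_\Delta$ with value group $\Delta$. In characteristic $(0,p)$ we let $\Delta_0$ be the smallest convex subgroup that contains $v(p)$ and $\Delta_p$ the largest one that does not. The corresponding coarsenings are denoted by $v_0$ and $v_p$. The maximal ideal of $v_p$ is
\[
\MM_p=\{x\in K: x^r\in p\OO\text{ for some }r\ge1\}.
\]

A henselian field is \emph{defectless} if the degree of each finite extension is the product $ef$ of its ramification index and its residue degree. We use the following standard results.

\begin{fact}\label{val}
\begin{enumerate}
\item The valuation $v$ is henselian if and only if every polynomial $X^n+X^{n-1}+a_{n-2}X^{n-2}+\dots+a_0$ with $n\ge2$ and all $a_i\in\MM$ has a root in $K$ \cite[Theorem~4.1.3]{EP}.
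\item The valuation $v$ is henselian if and only if $(K,v_\Delta)$ and $(K_\Delta,\bar v)$ both are \cite[Corollary~4.1.4]{EP}.
\item \textup{(Ostrowski's Lemma)} The degree of a finite extension of a henselian field is $ef$ in residue characteristic $0$, and is $ef$ times a power of $p$ in residue characteristic $p$.
\item A spherically complete, equivalently maximal, valued field is defectless \cite[\S31]{War}.
\item The defectless valued fields form an elementary class \cite[Lemma~2.4]{AJ}.
\end{enumerate}
\end{fact}

\begin{fact}[Whaples~\cite{Wha}; see also~\cite{Kuh}]\label{whaples}
A field $L$ of characteristic $p>0$ has no finite extension of degree divisible by $p$ if and only if every nonzero polynomial $\sum_i b_iX^{p^i}\in L[X]$ maps $L$ onto $L$.
\end{fact}

An \emph{angular component map} is a homomorphism $\ac:K^\times\to\K^\times$ that agrees with the residue map on $\OO^\times$, extended by $\ac 0=0$. The Denef-Pas language has the main sort $K$ and the auxiliary sorts $\K$ and $\Gamma\cup\{\infty\}$. It consists of the ring language on $K$ and on $\K$, the language of ordered groups with $\infty$, and the maps $v$ and $\ac$. By a \emph{Denef-Pas style language} we mean an expansion of it by constants and by arbitrary symbols that involve only the auxiliary sorts. As in~\cite{Yin07}, a formula without $K$-quantifiers is called \emph{simple}.

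\begin{fact}[{\cite[Appendix~A]{Rid}}]\label{resplendent}
Suppose that the only symbols of a language that connect the sort $K$ with the other sorts are functions from $K$ to those sorts. If a theory in this language admits QE in the $K$-sort, then it still does after adding new auxiliary sorts, new symbols on the auxiliary sorts, and new axioms.
\end{fact}

Adding constants to the $K$-sort also preserves QE in that sort, since they can be treated as variables. In the converse direction we shall use only one feature of simple formulas.

\begin{defn}
Let $\lambda\in\Gamma$ with $\lambda\ge0$. A finite set $A\sub K^a$ \emph{$\lambda$-prepares} a set $Z\sub K$ if, for all $x,y\in K$ with
\begin{equation}\label{close}
v(x-y)>v(x-a)+\lambda\quad\text{for all }a\in A,
\end{equation}
we have $x\in Z\Leftrightarrow y\in Z$. If there is such an $A$ then $Z$ is \emph{$\lambda$-prepared}. The valued field $(K,v)$ is \emph{prepared} if every definable subset of $K$ is $0$-prepared.
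\end{defn}

The terminology is borrowed from Cluckers, Halupczok and Rideau-Kikuchi~\cite{CHR}, who prove that Hensel minimal fields are henselian. Their preparing sets lie in $K$, are definable over prescribed parameters, and must exist in every model. Our condition is weaker in each of these respects.

\begin{lem}\label{simple}
Let $f\in K[X]$ be nonzero, with all its roots in $A$. If $x,y\in K$ satisfy~\eqref{close} then $f(x)\neq0$ and $v(f(y)/f(x)-1)>\lambda$. Consequently condition \textup{(2)} of Theorem~\ref{main} implies that $(K,v)$ is prepared.
\end{lem}

\begin{proof}
Condition~\eqref{close} forces $x\notin A$, and $f(y)/f(x)$ is a product of factors $1+(y-x)/(x-a)$ with $a\in A$. This gives the first claim. A simple formula with parameters depends on its $K$-variable $x$ only through finitely many conditions $f(x)=0$ and terms $vf(x)$ and $\ac f(x)$, with $f\in K[X]$ nonzero. None of these changes when $f(x)$ is multiplied by an element of $1+\MM$. So the roots of these polynomials $0$-prepare the set that the formula defines.
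\end{proof}

The proof that a prepared field is a model of $T_1$ has three steps.
\begin{itemize}
\item \textbf{Step 1}. If the definable subsets of a valued field have finite boundaries then the field is separably algebraically closed in its completion. This step ends with the approximation argument of~\cite{MMV}.
\item \textbf{Step 2}. A counterexample to Hensel's Lemma determines a definable convex subgroup $\Delta$, which measures how far Newton's method can go. Step~1 applies to $K_\Delta$ and gives a contradiction. This takes the place of the Omitting Types Theorem.
\item \textbf{Step 3}. In residue characteristic $p$, preparation forces certain definable subgroups of $K^\times$ and of $\OO$ to be large. This yields (a), (b) and (c).
\end{itemize}

\section{Henselianity and prepared sets}\label{sec:hens}

\subsection{Step 1: Finite boundaries}

In this subsection we assume that every definable subset of $K$ has finite boundary in the valuation topology. In particular every infinite definable subset of $K$ has an interior point. Our goal is:

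\begin{thm}\label{completion}
Under this assumption, every element of the completion $\widehat K$ that is separable algebraic over $K$ lies in $K$.
\end{thm}

If the assumption holds in all models of the theory then the theory is t-minimal. For such theories, results like Lemmas~\ref{baire} and~\ref{open} below belong to the dimension theory of Dolich and Goodrick~\cite{DG} and Johnson~\cite{Joh24}. Johnson~\cite{Joh26} has also shown that infinite fields definable in t-minimal theories are large, by way of a topological form of henselianity. We have only one model, which need not be saturated, so we argue directly.

A \emph{chain} is a definable family $(Z_\gamma)_{\gamma\in\Gamma}$ of subsets of some $K^n$ such that $Z_\gamma\sub Z_\delta$ whenever $\gamma\le\delta$. The next lemma is our substitute for saturation.

\begin{lem}\label{chain}
A chain of finite subsets of $K$ has finite union.
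\end{lem}

\begin{proof}
Suppose that the union $Z$ of such a chain $(Z_\gamma)$ is infinite. Being definable, it contains a ball, and after a translation we may assume that $B_\epsilon(0)\sub Z$. Let $W$ be the set of nonzero $x\in Z$ that belong to every $Z_\gamma$ containing an element of value $v(x)$. This set is definable.

For $\delta\in\Gamma$, the nonempty sets among the $Z_\gamma\cap v^{-1}(\delta)$ are finite and linearly ordered by inclusion. If there are any then there is a least one, and it equals $W\cap v^{-1}(\delta)$. Hence $W\cap v^{-1}(\delta)$ is always finite, and it is nonempty for $\delta>\epsilon$. So $W$ is infinite. But the sets $v^{-1}(\delta)$ are open and cover $W$, so $W$ has no interior point. This is a contradiction.
\end{proof}

\begin{lem}\label{baire}
If a nonempty open set $U\sub K^n$ is covered by the members of finitely many chains, then one of these members contains a nonempty open subset of $U$.
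\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let the chains be $(Z^i_\gamma)$ for $1\le i\le r$. We may assume that $U=V\times B$, where $V\sub K^{n-1}$ is a box and $B$ is a ball. For $u\in V$ let $Z^i_{\gamma,u}\sub K$ be the fiber of $Z^i_\gamma$ over $u$. Let $E_u$ be the set of points of $B$ that are interior to none of the sets $Z^i_{\gamma,u}$. Each $E_u\cap Z^i_{\gamma,u}$ lies in the boundary of $Z^i_{\gamma,u}$ and so is finite. These sets form $r$ chains that cover $E_u$. By Lemma~\ref{chain}, $E_u$ is finite.

It follows that $V$ is covered by the chain
\[
V_\gamma=\{u\in V: v(b-b')\le\gamma\text{ for all distinct }b,b'\in E_u\}.
\]
By induction some $V_\gamma$ contains a nonempty open set $V'$. Choose distinct $b_1,b_2\in B$ with $v(b_1-b_2)>\gamma$. For each $u\in V'$ at least one of $b_1,b_2$ is outside $E_u$. So $V'$ is covered by the $2r$ chains
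\[
W^{ij}_\delta=\{u\in V: B_\delta(b_j)\sub Z^i_{\delta,u}\}\qquad(1\le i\le r,\ j=1,2).
\]
By induction again some $W^{ij}_\delta$ contains a nonempty open set $V''$. Then $V''\times(B\cap B_\delta(b_j))$ is a nonempty open subset of $U$ contained in $Z^i_\delta$.
\end{proof}

\begin{lem}\label{open}
Let $g_1,\dots,g_n\in K[Y_1,\dots,Y_n]$ be algebraically independent over $K$. Then the image of every nonempty open subset of $K^n$ under $g=(g_1,\dots,g_n)$ has nonempty interior.
\end{lem}

\begin{proof}
Consider the transcendence bases of $K(Y_1,\dots,Y_n)/K$ that consist of polynomials, and call such a basis \emph{good} if it satisfies the conclusion. This does not depend on the order of the basis, and $(Y_1,\dots,Y_n)$ is good. By the Steinitz exchange lemma it suffices to prove the following: if $h=(h_1,\dots,h_{n-1})$, if $(h,s)$ is a good basis, and if $(h,t)$ is a basis, then $(h,t)$ is good.

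The polynomial $s$ satisfies an equation of positive degree over $K[h,t]$, whose leading coefficient is a nonzero polynomial $q\in K[Y_1,\dots,Y_n]$. Let $U\sub K^n$ be nonempty and open. After shrinking it we may assume that $U$ is a box on which $q$ has no zero. Then, on $U$, the values of $h$ and $t$ leave only finitely many possibilities for the value of $s$.

Let $Z=(h,t)(U)$, with fibers $Z_u\sub K$ for $u\in K^{n-1}$, and put
\[
E=\{y\in U: t(y)\text{ is not an interior point of }Z_{h(y)}\}.
\]
Fix $u$. On the set of $y\in E$ with $h(y)=u$, the values of $t$ lie in the finite boundary of $Z_u$. So $s$ takes only finitely many values there. Hence $(h,s)(E)$ has finite fibers over $K^{n-1}$, and therefore empty interior. As $(h,s)$ is good, $E$ has empty interior.

Now $U$ is covered by the constant chain $E$ and the chain
\[
U_\gamma=\{y\in U: B_\gamma(t(y))\sub Z_{h(y)}\}.
\]
By Lemma~\ref{baire} some $U_\gamma$ contains a nonempty open set $U'$. Since $t$ is continuous, we may shrink $U'$ so that $B_\gamma(t(y))$ is the same ball $B$ for all $y\in U'$. Then $h(U')\times B\sub Z$. Finally $h(U')$ has nonempty interior, because it is a coordinate projection of $(h,s)(U')$. So $Z$ has nonempty interior.
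\end{proof}

\begin{proof}[Proof of Theorem~\ref{completion}]
Suppose that $\alpha\in\widehat K$ is separable of degree $n\ge2$ over $K$, with conjugates $\alpha_1,\dots,\alpha_n\in K^a$. Write
\[
\prod_{j=1}^n\Bigl(X-\sum_{i=1}^nY_i\alpha_j^{i-1}\Bigr)=X^n+g_1(Y)X^{n-1}+\dots+g_n(Y),
\]
where $g_j\in K[Y]$, and let $F_y\in K[X]$ be the specialization of this polynomial at $y\in K^n$. The $n$ linear forms on the left are linearly independent, by the Vandermonde determinant. Up to sign the $g_j$ are their elementary symmetric functions, so the $g_j$ are algebraically independent.

The set $U$ of those $y\in K^n$ for which $F_y$ has nonzero discriminant is open and contains $(0,1,0,\dots,0)$. For $y\in U$ the element $\beta_y=\sum_iy_i\alpha^{i-1}$ has $n$ distinct conjugates, so $F_y$ is its minimal polynomial. Thus every point of $g(U)$ is the coefficient tuple of an irreducible polynomial.

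By Lemma~\ref{open} there is a $y\in U$ such that $g(y)$ is an interior point of $g(U)$. Factor $F_y=(X-\beta_y)G$ with $G\in\widehat K[X]$ monic of degree $n-1$. Choose $\beta'\in K$ and a monic $G'\in K[X]$ of degree $n-1$ close to $\beta_y$ and $G$. If they are close enough then the coefficient tuple of the reducible polynomial $(X-\beta')G'$ lies in $g(U)$, a contradiction.
\end{proof}

\subsection{Step 2: A definable coarsening}

We now drop the assumption of the last subsection. A statement about the topology cannot distinguish $v$ from its nontrivial coarsenings. Preparation can, because it passes information to their residue fields.

\begin{lem}\label{residue}
Let $\Delta$ be a nonzero definable convex subgroup of $\Gamma$, possibly $\Gamma$ itself. Suppose that each definable subset of $K$ is $\lambda$-prepared for some $\lambda\in\Delta$. Then every subset of $K_\Delta$ that is definable in $(K_\Delta,\bar v)$ has finite boundary.
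\end{lem}

\begin{proof}
Write $x\mapsto\bar x$ for the residue map $\OO_\Delta\to K_\Delta$. Let $Z\sub K_\Delta$ be definable in $(K_\Delta,\bar v)$. Since $\Delta$ is definable, so is the preimage of $Z$ in $\OO_\Delta$. Let $A$ be a finite set that $\lambda$-prepares this preimage, with $\lambda\in\Delta$.

Call a point of $K_\Delta$ exceptional if it has a lift $x$ with $v(x-a)>\Delta$ for some $a\in A$. Each $a$ accounts for at most one exceptional point. If $\bar x$ is not exceptional then there is a $\delta\in\Delta$ with $\delta\ge v(x-a)+\lambda$ for all $a\in A$. Every $y\in\OO_\Delta$ with $\bar v(\bar x-\bar y)>\delta$ then satisfies~\eqref{close}, and so $\bar x\in Z\Leftrightarrow\bar y\in Z$. Hence all boundary points of $Z$ are exceptional.
\end{proof}

That Newton's method converges in the completion of a suitable $K_\Delta$ is a classical observation, familiar from the work of Krull and Ribenboim on fields that are complete by stages. The point here is that $\Delta$ can be chosen definable.

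\begin{prop}\label{newton}
Let $F\in\OO[X]$ and $b\in\OO$ satisfy $vF(b)>0$ and $vF'(b)=0$. Suppose that each definable subset of $K$ is $\lambda$-prepared for some $\lambda$ that is bounded by a positive multiple of $vF(b)$. Then $F$ has a root in $b+\MM$.
\end{prop}

\begin{proof}
Suppose not. For $x,y\in b+\MM$ we have $0<vF(x)<\infty$ and $vF'(x)=0$, and
\[
F(y)-F(x)\in(y-x)F'(x)+(y-x)^2\OO.
\]
This has two consequences. First,
\begin{equation}\label{isometry}
v(F(y)-F(x))=v(y-x).
\end{equation}
Second, $x'=x-F(x)/F'(x)$ lies in $b+\MM$ and $vF(x')\ge2vF(x)$. By the latter,
\[
\Delta=\{\delta\in\Gamma: |\delta|\le vF(x)\text{ for some }x\in b+\MM\}
\]
is a convex subgroup, and for each $\delta\in\Delta$ there is an $x_\delta\in b+\MM$ with $vF(x_\delta)>\delta$. The group $\Delta$ is definable and contains $vF(b)$. So, by Lemma~\ref{residue}, Theorem~\ref{completion} applies to $(K_\Delta,\bar v)$.

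Let bars denote images in $K_\Delta$. By~\eqref{isometry} the net $(\bar x_\delta)_{\delta\in\Delta}$ is Cauchy. Its limit $\alpha$ in the completion of $K_\Delta$ satisfies
\[
\bar F(\alpha)=0,\qquad \bar v\bar F'(\alpha)=0,\qquad \bar v(\alpha-\bar b)>0.
\]
As a simple root of $\bar F$, it is separable algebraic over $K_\Delta$. Hence $\alpha\in K_\Delta$. Any lift $x$ of $\alpha$ lies in $b+\MM$ and satisfies $vF(x)>\Delta$. This contradicts the definition of $\Delta$.
\end{proof}

\begin{cor}\label{henselian}
\begin{enumerate}
\item If $(K,v)$ is prepared then $v$ is henselian.
\item If $(K,v)$ has characteristic $(0,p)$ and each definable subset of $K$ is $v(m)$-prepared for some integer $m\ge1$, then $v_p$ is henselian.
\end{enumerate}
\end{cor}

\begin{proof}
Let $F=X^n+X^{n-1}+a_{n-2}X^{n-2}+\dots+a_0$, with all $a_i$ in $\MM$ in case (1) and in $\MM_p$ in case (2). Then $vF'(-1)=0$, and $F(-1)$ lies in $\MM$, respectively in $\MM_p$. In the second case every $v(m)$ is bounded by a multiple of $vF(-1)$. So in both cases $F$ has a root by Proposition~\ref{newton}. Now apply Fact~\ref{val}(1) to $v$, respectively to $v_p$.
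\end{proof}

\section{Converse QE for Denef-Pas style languages}\label{sec:dp}

In this section we carry out Step~3 and prove the following, which does not mention angular components.

\begin{thm}\label{prepared}
A nontrivially valued field is prepared if and only if it is a model of $T_1$.
\end{thm}

\subsection{Step 3: Definable subgroups}

Let $\cha\K=p>0$. Consider the following first-order scheme:
\begin{itemize}
\item[$(*)$] for all $n\ge0$ and all $a_0,\dots,a_{n-1},c\in\MM$ there is an $x\in\OO$ such that
\[
x^{p^n}+\sum_{i<n}a_ix^{p^i}\equiv c\pmod{p\OO}.
\]
\end{itemize}

\begin{lem}\label{subgroups}
If $(K,v)$ is prepared then it satisfies \textup{(b)} and $(*)$.
\end{lem}

\begin{proof}
Let $A$ be a finite set that $0$-prepares the group $P_p$ of nonzero $p$th powers. Choose $z\in P_p$ with $v(z)<v(a)$ for all $a\in A$. Then $v(z-a)=v(z)$ for all $a\in A$, so $z(1+\MM)\sub P_p$. Hence $1+\MM\sub P_p$.

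Let $\gamma\in\Gamma$ with $0<\gamma\le v(p)$. Choose $t$ with $v(t)=\gamma$ and write $1+t=(1+y)^p$. Then $1+y$ is a unit whose residue has $p$th power $1$, so $y\in\MM$. Since $t-y^p\in py\OO$, we get $v(t-y^p)>\gamma$. Thus $\gamma=pv(y)$, which proves (b).

For $(*)$ let $F=X^{p^n}+\sum_{i<n}a_iX^{p^i}$. This polynomial induces an additive map on $\OO/p\OO$. So $G=F(\OO)+p\OO$ is a definable additive subgroup of $\OO$, and we must show that $c\in G$. Let $A'$ be a finite set that $0$-prepares $G$. Choose a positive $\epsilon\in\Gamma$ that is at most $v(p)$, $v(c)$ and all the $v(a_i)$. By (b), $\epsilon/p^j\in\Gamma$ for every $j$. Fix $j\ge1$ such that $\epsilon/p^j\ne v(a)$ for all $a\in A'$, and choose $x$ with $v(x)=\epsilon/p^{j+n}$. Then $z=F(x)$ lies in $G$ and has value $\epsilon/p^j$. Therefore
\[
v(z-a)\le v(z)<v(c)\quad\text{for all }a\in A'.
\]
It follows that $z+c\in G$, and so $c\in G$.
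\end{proof}

\begin{lem}\label{charp}
Suppose that $\cha K=p$ and that $(K,v)$ is henselian and satisfies $(*)$. Then it satisfies \textup{(a)} and \textup{(c)}.
\end{lem}

\begin{proof}
Let $F=X^{p^n}+\sum_{i<n}b_iX^{p^i}\in K[X]$ and $c\in K$. For $t\in K^\times$ of sufficiently large value, $t^{p^n}c$ and all the lower coefficients of
\[
t^{p^n}F(X/t)=X^{p^n}+\sum_{i<n}b_it^{p^n-p^i}X^{p^i}
\]
lie in $\MM$. Since $p\OO=0$, the scheme $(*)$ gives an $x$ with $F(x/t)=c$. So $F$ is surjective, and so are its nonzero scalar multiples. By Fact~\ref{whaples}, $K$ has no finite extension of degree divisible by $p$.

Now (a) follows from Ostrowski's Lemma. By lifting minimal polynomials one at a time, any finite extension of $\K$ lifts to an extension of $K$ of the same degree. This gives (c).
\end{proof}

In mixed characteristic we use the standard decomposition of a saturated valued field, as in~\cite{AJ}.

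\begin{lem}\label{mixed}
Suppose that $(K,v)$ has characteristic $(0,p)$, is henselian, and satisfies \textup{(b)} and $(*)$. Then it satisfies \textup{(a)} and \textup{(c)}.
\end{lem}

\begin{proof}
The hypotheses and the conclusions are first-order, by Fact~\ref{val}(5). So we may assume that $(K,v)$ is $\aleph_1$-saturated. By (b) all $v(p)/p^j$ lie in $\Gamma$, and hence $\Delta_p\neq0$ by saturation. The place of $v$ is the composition of three henselian places
\[
K\longrightarrow K_{\Delta_0}\longrightarrow K_{\Delta_p}\longrightarrow\K.
\]
The first has residue characteristic $0$, so it is defectless. The third is a nontrivial place of a field of characteristic $p$, and it inherits $(*)$ by reduction modulo $\MM_p$. By Lemma~\ref{charp} it is defectless and (c) holds.

The second place corresponds to a valuation $w$ on $K_{\Delta_0}$ with archimedean value group $\Delta_0/\Delta_p$. We recall why $w$ is spherically complete. A nest of closed balls without a least member contains a sequence $C_1\supsetneq C_2\supsetneq\cdots$ with the same intersection. Lift a point of $C_i$ to $x_i\in\OO_{\Delta_0}$, and lift the radius of $C_i$ to $\delta_i\in\Delta_0$. Any finitely many of the conditions $v(x-x_{i+1})>\delta_i$ are satisfied by $x_j$ for large $j$. By saturation some $x$ satisfies them all, and its image in $K_{\Delta_0}$ lies in every $C_i$. So $w$ is defectless by Fact~\ref{val}(4).

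For a finite extension of $K$, the ramification index of $v$ is the product of the ramification indices of the three places. Combining their three degree equalities gives (a).
\end{proof}

\subsection{The equivalences}

\begin{proof}[Proof of Theorem~\ref{prepared}]
A prepared field is henselian by Corollary~\ref{henselian}(1). In residue characteristic $p$ it satisfies (a), (b) and (c) by Lemmas~\ref{subgroups}, \ref{charp} and~\ref{mixed}.

Conversely let $(K,v)\models T_1$, and let $Z\sub K$ be defined by $\varphi(x,b)$ with $b$ a tuple from $K$. Some elementary extension of $(K,v)$ carries an angular component map~\cite[Corollary~1.6]{Pas90}. There $\varphi$ is equivalent to a simple formula $\psi$, by Theorem~\ref{hh}. The polynomials in $x$ that occur in $\psi(x,b)$ have coefficients in $K$. As in Lemma~\ref{simple}, the roots of the nonzero ones $0$-prepare $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
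The implication $(1)\Rightarrow(2)$ is trivial. Lemma~\ref{simple} and Theorem~\ref{prepared} give $(2)\Rightarrow(3)$. Theorem~\ref{hh} and Fact~\ref{resplendent} give $(3)\Rightarrow(1)$.
\end{proof}

\begin{rem}
Lemma~\ref{simple} applies without change to the language with the single auxiliary sort $K^\times/(1+\MM)\cup\{0\}$, whatever structure is put on that sort. So QE in the main sort of such a language also implies $T_1$, even when $K$ has no angular component map.
\end{rem}

\begin{rem}
Condition (b) excludes a least positive element of $\Gamma$. So no field of positive residue characteristic with values in a $\Z$-group admits QE in the main sort of a Denef-Pas style language. By (c), neither does any field with finite residue field, such as the Hahn field $\F_p((t^{\Q}))$.
\end{rem}

\section{Converse QE for the Macintyre language}\label{sec:mac}

The language $\LL_{Mac,D}$ consists of the ring language, predicates $P_n$ ($n\ge2$) for the nonzero $n$th powers, and a function $D$. Here $D(x,y)=x/y$ if $y\ne0$ and $v(x)\ge v(y)$, and $D(x,y)=0$ otherwise. The valuation ring is defined by $D(x,1)=x$, so what follows also covers the version of the language with a predicate for $\OO$ in place of $D$. A field of characteristic $(0,p)$ is \emph{tight}, in the sense of~\cite{Yin07}, exactly when $\Delta_p=0$, that is, when $v=v_p$.

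\begin{thm}\label{mac}
Let $\cha K=0$, and suppose that $\cha\K=0$ or that $(K,v)$ is tight. Suppose that every definable subset of $K$ is quantifier-free definable with parameters in $\LL_{Mac,D}$. Then $v$ is henselian if and only if
\begin{equation}\label{radicals}
\text{for every }n\ge2\text{ there is an integer }m\ge1\text{ with }1+m\MM\sub P_n.
\end{equation}
\end{thm}

\begin{proof}
If $v$ is henselian then~\eqref{radicals} holds with $m=n^2$, by Newton's Lemma.

Assume~\eqref{radicals}. By induction on terms, every term in one variable $x$ is piecewise a rational function. There are finitely many pieces, and each is defined by a boolean combination of conditions $vf(x)\le vg(x)$ with $f,g\in K[X]$. Equations are among these conditions, since $f$ may be $0$. Moreover $P_n(f/g)$ is equivalent to $P_n(fg^{n-1})$ wherever $g\neq0$. So every definable subset of $K$ is given by a boolean combination of conditions $vf(x)\le vg(x)$ and $P_n(f(x))$.

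Choose one $m$ that works in~\eqref{radicals} for all the $n$ that occur in such a combination. By Lemma~\ref{simple} the set it defines is $v(m)$-prepared. If $\cha\K=0$ then $v(m)=0$ and Corollary~\ref{henselian}(1) applies. In the tight case Corollary~\ref{henselian}(2) applies.
\end{proof}

\begin{rem}
The prohenselianity hypotheses of~\cite[Section~3]{Yin07} imply~\eqref{radicals}. Indeed, they provide a nontrivial henselian coarsening of $v$ on the relative algebraic closure $L_t$ of $\Q(t)$ in $K$, for each nonzero $t\in\MM$. If $L_t$ has rank 1 then $L_t$ is henselian. Otherwise we are in the tight case and $L_t$ has rank 2. The residue field of its rank 1 coarsening is then algebraic over the henselian field $L_p$, so $L_t$ is again henselian by Fact~\ref{val}(2). Newton's Lemma in the fields $L_t$ gives~\eqref{radicals}. Thus Theorem~\ref{mac} contains the converse QE theorems of that section, and it needs no conservative subgroup.
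\end{rem}

\section{Converse QE for higher leading terms}\label{sec:rv}

In this section $(K,v)$ has characteristic $(0,p)$. To obtain QE for all henselian fields of this kind one uses finer auxiliary sorts, following Basarab~\cite{Bas}. For $m\ge1$ let $\RV_m=K^\times/(1+m\MM)\cup\{0\}$, with the natural map $\rv_m:K\to\RV_m$. The language $\LL_{RV}$ has the ring language on $K$, the maps $\rv_m$, and the projections $\RV_{m'}\to\RV_m$ for $m\mid m'$. Each $\RV_m$ carries its multiplication and the ternary relation $\oplus_m$ that is the image of the graph of addition.

\begin{fact}[{\cite[Proposition~4.3]{Fle}}]\label{flenner}
The theory of henselian valued fields of characteristic $0$ admits QE in the $K$-sort of $\LL_{RV}$. In residue characteristic $0$ only the sort $\RV_1$ is needed.
\end{fact}

The exact hypothesis for this elimination is weaker than henselianity.

\begin{thm}\label{rv}
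Let $S$ be the $\LL_{RV}$-structure of $(K,v)$, possibly expanded by symbols on the auxiliary sorts. The following are equivalent:
\begin{enumerate}
\item $\Th(S)$ admits QE in the $K$-sort.
\item Every definable subset of $K$ is defined in $S$ by a simple formula with parameters.
\item The coarsening $v_p$ is henselian.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). A simple formula mentions only finitely many of the maps $\rv_m$. So by Lemma~\ref{simple} a subset of $K$ that it defines is $v(m)$-prepared for some $m$. Hence (2) implies (3), by Corollary~\ref{henselian}(2).

For $(3)\Rightarrow(1)$ we adapt the usual reduction to residue characteristic $0$. By Fact~\ref{val}(1) and the description of $\MM_p$, condition (3) is a first-order scheme. So it holds in every model of $\Th(S)$. Let $S_1,S_2$ be such models, and let $(a_1,\xi_1)$, $(a_2,\xi_2)$ be tuples in them that satisfy the same simple formulas, where $a_i$ is in the main sort $K_i$ and $\xi_i$ is in the auxiliary sorts. By compactness it suffices to show that the two tuples have the same type.

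Let $R_i$ be the restriction of $S_i$ to the auxiliary sorts, with constants for $\xi_i$ and for all $\rv_mf(a_i)$, where $f$ is a polynomial over $\Z$. Then $R_1\equiv R_2$. By the Keisler-Shelah Theorem we may pass to ultrapowers and assume that there is an isomorphism $\sigma:R_1\to R_2$. After one more ultrapower, by a nonprincipal ultrafilter on $\N$, both underlying valued fields are $\aleph_1$-saturated.

In each $K_i$ the coarsening $v_0$ is nontrivial and has residue characteristic $0$. It is henselian because it coarsens $v_p$. Its maximal ideal is $\bigcap_m m\MM$, so its leading term sort $\RV_\infty$ embeds in $\varprojlim_m\RV_m$. By saturation this embedding is onto, and a triple lies in the relation $\oplus$ of $\RV_\infty$ exactly when its image lies in $\oplus_m$ for every $m$. Therefore $\sigma$ extends to an isomorphism that includes the sort $\RV_\infty$ and its projections to the $\RV_m$. This extension sends the class of $f(a_1)$ in $\RV_\infty$ to the class of $f(a_2)$, for every polynomial $f$ over $\Z$.

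Now regard $S_i$ as the field $(K_i,v_0)$ with auxiliary sort $\RV_\infty$, enriched by the sorts $\RV_m$ with their structure and by the projections. The maps $\rv_m$ are given by terms of this language. The tuples $a_1,a_2$ satisfy the same polynomial equations over $\Z$. In view of $\sigma$, it follows that $(a_1,\xi_1)$ and $(a_2,\xi_2)$ satisfy the same simple formulas of this language. By Facts~\ref{flenner} and~\ref{resplendent} they have the same type.
\end{proof}

\begin{exa}\label{example}
Let $C$ be a complete discretely valued field of characteristic $0$ with uniformizer $p$ and residue field $\F_p(t)$. Let $K$ be obtained from $C$ by adjoining a compatible system of roots $p^{1/n}$, $n\ge1$. The valuation $w$ of $K$ is henselian, with value group $\Q$ and residue field $\F_p(t)$. Let $v$ be the composition of $w$ with the $t$-adic valuation of $\F_p(t)$. Then $\Delta_p\cong\Z$ and $\Gamma/\Delta_p\cong\Q$, so $\Gamma$ is a $\Z$-group and $v_p=w$. By Theorem~\ref{rv}, $(K,v)$ admits QE in the main sort of $\LL_{RV}$. But $v$ is not henselian, because the $t$-adic valuation of $\F_p(t)$ is not.
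\end{exa}

\section{Which languages are natural}\label{sec:nat}

Yin~\cite[Section~6]{Yin07} calls a language natural with respect to a property if, modulo some background assumptions, QE in that language is equivalent to the property. By Theorem~\ref{main} every Denef-Pas style language is natural with respect to $T_1$, assuming only that the valuation is nontrivial. In residue characteristic $0$ it is therefore natural with respect to henselianity. In mixed characteristic $\LL_{RV}$ is natural with respect to the henselianity of $v_p$. So it characterizes henselianity among tight fields, but by Example~\ref{example} it does not do so among fields valued in a $\Z$-group.

For the Macintyre language our answer is conditional. Without~\eqref{radicals} we do not know that the sets $P_n$ are prepared, and the following case of Cluckers's problem is not settled here.

\begin{ques}
Does QE in $\LL_{Mac,D}$ imply~\eqref{radicals} for a valued field of characteristic $0$ that is tight or has residue characteristic $0$?
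\end{ques}

\end{document}
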